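\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\title{Logarithmic derivatives and the Selmer group\\ of an isogeny of height one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short local proof, without moduli spaces, compactifications or level structures, of R\"ossler's theorem that the Selmer classes of an isogeny of height one define differential forms with at most logarithmic poles.
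\end{abstract}

\section{Introduction}

Fix a perfect field $k_0$ of characteristic $p>0$ and a smooth integral $k_0$-variety $V$ with function field $K$. Consider an isogeny $\iota:\CA\to\CB$ of semiabelian schemes over $V$ which has height one, so that its kernel $\Gamma$ is finite, flat and killed by Frobenius. The generic fibres $A$ and $B$ are assumed to be abelian varieties, and the reduced locus $E\subset V$ over which $\CA$ is not abelian is assumed to be a divisor with normal crossings.

For a commutative group scheme $G$, let $\omega_G$ be the cotangent sheaf along the zero section. We identify its sections with invariant $1$-forms. Absolute Frobenius morphisms are written $F_V$, $F_K$. As $k_0$ is perfect, differentials over $k_0$ are absolute differentials. We therefore write $\Omega_K$ and $\Omega_V(\log E)$ for the objects called $\Omega_{K^{[1]}/k_0}$ and $\Omega_{V^{[1]}/k_0}(\log E)$ in \cite{R}.

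The theorem concerns the following construction. Let $P$ be a $\Gamma_K$-torsor over $K$. Each $w\in\omega_{\Gamma_K}$ determines a section $w_P$ of $\Omega_{P/K}$, which becomes the invariant form $w$ in any trivialisation of $P$. The relative Frobenius $P\to F_K^*P$ is $\Gamma_K$-invariant, so it descends to a $K$-point of $F_K^*P$, and this point is the only one because $\Gamma_K$ is infinitesimal. In other words, there is exactly one morphism $\sigma:\Spec K\to P$ lying over $F_K$. Define
$$
\Phi(P):F_K^*\omega_{\Gamma_K}\to\Omega_{K/K^p}=\Omega_K,\qquad F_K^*w\mapsto\sigma^*w_P .
$$

\begin{prop}[Artin--Milne; see {\cite[\S2]{AM}, \cite[Prop.~1.1]{R}}]\label{AMprop}
The map $\Phi:H^1(K,\Gamma_K)\to\Hom_K(F_K^*\omega_{\Gamma_K},\Omega_K)$ is additive and injective.
\end{prop}

This proposition is needed only for Corollary \ref{cor}.

\begin{defin}
The class of $P$ belongs to the Selmer group $\Sel_V(K,\iota_K)$ if, for each point $v\in V$ of codimension one, $P$ becomes isomorphic over the completion $K_v$ to the torsor $\iota^{-1}(x)$ for some $x\in B(K_v)$.
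\end{defin}

\begin{theor}\label{main}
For every $P\in\Sel_V(K,\iota_K)$, the map $\Phi(P)$ is the generic fibre of a morphism $F_V^*\omega_\Gamma\to\Omega_V(\log E)$.
\end{theor}

Such a morphism is unique, since its target is torsion free. Proposition \ref{AMprop} thus gives the

\begin{cor}\label{cor}
The map $\Phi$ induces an injective homomorphism
$$\Sel_V(K,\iota_K)\hookrightarrow\Hom_V(F_V^*\omega_\Gamma,\Omega_V(\log E)).$$
\end{cor}

\begin{rem}
Theorem \ref{main} is due to R\"ossler \cite[Th.~1.3]{R} when $V$ is quasi-projective and all points of $A[m]$ are $K$-rational for some $m\geq3$ prime to $p$. He expected the hypothesis on $A[m]$ to be superfluous \cite[Rem.~1.6]{R}. Neither hypothesis is used below.
\end{rem}

The proof in \cite{R} first treats the relative Frobenius and torsors coming from global points. It pulls back logarithmic forms from the Faltings--Chai compactification of the universal abelian scheme \cite[VI.1.1]{FC}, by a method developed in \cite{R1,R2} from an idea of Kim \cite{Kim}. A d\'evissage of isogenies and Greenberg's approximation theorem then give the general case. See \cite{Yuan} for a related argument with torsors under $A$, and \cite{Wu} for the relative Frobenius over a curve over a finite field.

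Our proof rests on one observation. Contracting $\Phi(P)$ with a derivation $D$ gives, locally at $v$, the logarithmic derivative of an inseparable point of $A$, and \emph{this derivative is additive in the point} (subsection \ref{ssder}). By Raynaud's uniformisation, the point is the sum of an integral point and a point $(z_1,\dots,z_r)$ of a torus. The first summand contributes no pole and the second contributes the quotients $Dz_i/z_i$ (subsection \ref{ssloc}). This applies directly to any $\iota$ and over the completion, so no d\'evissage or approximation is required (subsection \ref{ssend}).

The one substantial result quoted in the proof is thus uniformisation over a complete discrete valuation ring. It corresponds to the one-dimensional case of the degeneration theory from which the construction of the compactifications in \cite{FC} starts. Section \ref{scomp}, which is not needed for the proof, shows that it too can be avoided, at the cost of a page of algebraic argument.

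The tools are classical. The logarithmic derivative is Kolchin's; see \cite{BV} for the link between such differential homomorphisms and $p$-descent. For elliptic curves, the use of Tate's parametrisation in $p$-descent is familiar from \cite{Ulmer,Voloch}. Raynaud's uniformisation also underlies the logarithmic extensions of finite subgroup schemes in \cite{Zhao}.

\section{Proof of Theorem \ref{main}}

\subsection{The logarithmic derivative of a point}\label{ssder}

Let $R$ be a complete discrete valuation ring of characteristic $p$, with maximal ideal $\mm$ and fraction field $L$. Assume that its residue field $\kappa$ is separably closed and that $[\kappa:\kappa^p]<\infty$. Put $R_0=R^p$ and $L_0=L^p$. Then $R_0$ is isomorphic to $R$, and $L\simeq\kappa((t))$ is finite over $L_0$.

Fix a derivation $D:R\to R$ and extend it to $L$. With $\varepsilon^2=0$, the map
$$e:L\to L[\varepsilon],\qquad a\mapsto a+\varepsilon Da$$
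is a homomorphism of $L_0$-algebras. For a smooth commutative group scheme $G$ over $R_0$ and a point $y\in G(L)\subset G(L[\varepsilon])$, set
$$
\partial y:=e(y)-y\ \in\ \ker\big(G(L[\varepsilon])\to G(L)\big)=\Lie(G)\otimes_{R_0}L .
$$

\begin{lemma}\label{der}
\begin{itemize}
\item[(i)] The map $\partial$ is additive. It commutes with homomorphisms between generic fibres, algebraic or rigid analytic, which are defined over $L_0$.
\item[(ii)] If $y\in G(R)$, then $\partial y\in\Lie(G)\otimes R$.
\item[(iii)] If $G=\Gm$, then $\partial z=Dz/z$.
\item[(iv)] For $w\in\omega_G$ we have $\langle w,\partial y\rangle=\langle y^*w,D\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\partial$ is a difference of two group homomorphisms. An algebraic or rigid analytic homomorphism acts on points with values in a finite $L_0$-algebra, functorially in that algebra. Applying this to $L$ and $L[\varepsilon]$ gives (i). Assertion (ii) holds because $e(R)\subset R[\varepsilon]$, and (iii) because $e(z)/z=1+\varepsilon Dz/z$. Finally, $e(y)$ is the tangent vector $f\mapsto D(f(y))$ at $y$, on which $w$ takes the value $\langle y^*w,D\rangle$. Since $w$ is invariant, translation by $-y$ preserves this value, whence (iv).
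\end{proof}

\subsection{The case of a complete discrete valuation ring}\label{ssloc}

\begin{prop}\label{local}
Let $\CC$ be a semiabelian scheme over $R_0$ whose generic fibre $C$ is an abelian variety. Suppose that $\CC$ is proper or that $D(\mm)\subset\mm$. Then $\partial y\in\Lie(\CC)\otimes R$ for all $y\in C(L)$.
\end{prop}

We first state Raynaud's uniformisation theorem (\cite{Ray}, \cite[\S1]{BL}). The maximal torus of the special fibre of $\CC$ is split, because the residue field is separably closed. In this situation there are an extension
$$0\to\Gm^r\to G\to Q\to0$$
of commutative group schemes over $R_0$, with $Q$ an abelian scheme, and a homomorphism $q:G_{L_0}^{\rm an}\to C^{\rm an}$ of rigid analytic groups, such that:
\begin{itemize}
\item[(1)] $q$ extends an isomorphism between the formal completions of $G$ and $\CC$ along their special fibres;
\item[(2)] $q$ identifies $C^{\rm an}$ with the quotient of $G_{L_0}^{\rm an}$ by a lattice $\mathbb Z^r\subset G(L_0)$.
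\end{itemize}
By (1), $\Lie(q)$ carries $\Lie(G)$ onto $\Lie(\CC)$. By (2) and the vanishing of $H^1(L,\mathbb Z^r)$, the map $q:G(L)\to C(L)$ is surjective.

\begin{proof}[Proof of Proposition \ref{local}]
If $\CC$ is proper, then $C(L)=\CC(R)$ and Lemma \ref{der}(ii) applies.

Suppose that $D(\mm)\subset\mm$. Writing an element of $L^\times$ as a unit times a power of a uniformiser, we see that
\begin{equation}\label{dlog}
Dz/z\in R\qquad\text{for all }z\in L^\times .
\end{equation}
Lift $y$ to $\tilde y\in G(L)$. The image of $\tilde y$ in $Q(L)=Q(R)$ lifts to some $u\in G(R)$, since $\Gm^r$-torsors over a local ring are trivial. Hence $\tilde y=u+z$ with $z=(z_1,\dots,z_r)\in\Gm^r(L)$. Lemma \ref{der} and \eqref{dlog} give
$$
\partial\tilde y=\partial u+(Dz_1/z_1,\dots,Dz_r/z_r)\in\Lie(G)\otimes R .
$$
Therefore $\partial y=\Lie(q)(\partial\tilde y)\in\Lie(\CC)\otimes R$.
\end{proof}

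\subsection{End of the proof}\label{ssend}

Let $P\in\Sel_V(K,\iota_K)$. We have to show that, for each local section $w$ of $\omega_\Gamma$, the rational form $\sigma^*w_P$ is a section of $\Omega_V(\log E)$ over the same open set. As $V$ is normal and $\Omega_V(\log E)$ is locally free, this can be checked at points of codimension one.

Fix such a point $v$, with local ring $\CO_v$ and uniformiser $t$, and let $w\in\omega_{\Gamma,v}$. The free $\CO_v$-module $\Omega_V(\log E)_v$ equals $\Omega_{V,v}$ if $v\notin E$, and $\Omega_{V,v}+\CO_v\,dt/t$ if $v\in E$. Its dual consists of the derivations $D$ of $\CO_v$, subject to the condition $Dt\in t\CO_v$ when $v\in E$. So it suffices to prove that
\begin{equation}\label{goal}
\langle\sigma^*w_P,D\rangle\in\CO_v\qquad\text{for each such }D.
\end{equation}

Let $R$ be the completion of the strict henselisation of $\CO_v$. It satisfies the assumptions of subsection \ref{ssder}, because $\kappa(v)$ has a finite $p$-basis, which remains a $p$-basis of its separable closure. The derivation $D$ extends to $R$, first through \'etale extensions and then by continuity. Moreover $\mm=tR$, $K_v\subset L$ and $K\cap R=\CO_v$.

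Let $\CC$ be the base change of $\CA$ along the map $\CO_v\to R_0$, $a\mapsto a^p$, and let $P_0$ be the base change of $P$ along the corresponding map $K\to L_0$. The latter map factors through $K_v$, so the Selmer condition provides a $\Gamma_{L_0}$-equivariant immersion
$$j:P_0\hookrightarrow C=\CC_{L_0}.$$
Since $\sigma$ lies over $F_K$, it induces an $L$-point of the $L_0$-scheme $P_0$. Let $y\in C(L)$ be the image of this point under $j$.

As $\Gamma$ is a subgroup scheme of $\CA$, we can lift $w$ to $\tilde w\in\omega_{\CA,v}$. We keep the names $\tilde w$ and $w_P$ after base change. Then $j^*\tilde w=w_P$: in a trivialisation of $P_0$, the map $j$ is the inclusion of $\Gamma$ followed by a translation, and $\tilde w$ is invariant. By Lemma \ref{der}(iv),
$$
\langle\sigma^*w_P,D\rangle=\langle y^*\tilde w,D\rangle=\langle\tilde w,\partial y\rangle .
$$
If $v\notin E$ then $\CC$ is proper, and if $v\in E$ then $D(\mm)\subset\mm$. In both cases the right side lies in $R$, by Proposition \ref{local}. The left side lies in $K$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

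\section{Complement: avoiding uniformisation}\label{scomp}

Here is a second, purely algebraic, proof of Proposition \ref{local} in the case $D(\mm)\subset\mm$. The coordinates of the torus are replaced by eigenfunctions for a finite group of translations. These come from Mumford's theta groups \cite[\S23]{Mum} and are a finite analogue of the Fourier components in \cite[Ch.~II]{FC}. The passage to $C\times C^\vee$ is in the spirit of Zarhin's trick.

We use the following standard facts.
\begin{itemize}
\item[(a)] The scheme $\CC$ is quasi-projective over $R_0$, the dual $C^\vee$ also has a semiabelian model, and the index $c=[C(L_0):\CC(R_0)]$ is finite, $\CC$ being the identity component of the N\'eron model \cite[\S\S6.4, 7.3, 7.4]{BLR}.
\item[(b)] Any two elements $s,s'$ of the inertia group, which here is the whole Galois group of $L_0$, satisfy $(s-1)(s'-1)=0$ on the prime-to-$p$ torsion of $C$ \cite[Prop.~3.5]{SGA7}.
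\item[(c)] For an ample line bundle $N$ on $C$, the kernel $K(N)$ of $\varphi_N:C\to C^\vee$ has order $h^0(N)^2$, and the commutator pairing on it is alternating and nondegenerate \cite[\S\S16, 23]{Mum}.
\end{itemize}
The schemes $\CC$ and $\CC_R$ are regular and their special fibres are integral principal divisors. Hence a line bundle on either generic fibre extends, uniquely up to isomorphism. We write $\tau_y$ for translation by $y$.

\emph{Choice of a line bundle.} Replacing $(C,y)$ by $(C\times C^\vee,(y,0))$, we may assume that $C$ carries a line bundle $\CP$ with $\varphi_\CP$ an isomorphism, namely the Poincar\'e bundle. Take $\CM$ ample on $\CC_R$. The absolute Frobenius of $C_L$ factors through the projection $C_L\to C$, so there is a line bundle $M$ on $C$ with $M_L\simeq\tau_{-y}^*\CM_L^{\otimes p}$. Put $N=\CP\otimes M^{\otimes n}$, where $n$ is a multiple of $pc$ so large that the extension of $\tau_y^*N_L$ to $\CC_R$ is very ample. Then $N$ is ample. The group scheme $K(N)=\ker(\varphi_\CP+n\varphi_M)$ has trivial $n$-torsion, so its order is prime to $pc$.

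\emph{Choice of eigenfunctions.} The Galois group preserves the pairing on $K(N)$, whose values are roots of unity lying in $R_0$. So the orthogonal of $W=\sum_s(s-1)K(N)$ is the group of $L_0$-points of $K(N)$. By (b) it contains $W$. Choose a maximal isotropic subgroup $H\supset W$. Then $H\subset W^\perp\subset C(L_0)$ and $|H|=h^0(N)$. As $|H|$ is prime to $c$, we even have $H\subset\CC(R_0)$.

Extend $N$ to $\CN$ on $\CC$. The pairs consisting of $h\in H$ and an isomorphism $\tau_h^*\CN\simeq\CN$ form an extension of $H$ by $R_0^\times$. It is commutative because $H$ is isotropic, and it splits because $R_0^\times$ is $|H|$-divisible. Thus $N$ descends along $\pi:C\to C/H$ to an ample line bundle $N'$, and $h^0(N')=h^0(N)/|H|=1$. Let $\Theta$ be the pullback to $C$ of the effective divisor of $N'$. Decompose $\pi_*\CO_C=\bigoplus_\chi J_\chi$ into torsion line bundles, according to the characters $\chi$ of $H$. Riemann--Roch gives
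$$
H^0(C,\CO(\Theta))=\bigoplus_\chi H^0(C/H,N'\otimes J_\chi)=\bigoplus_\chi L_0f_\chi ,
$$
where $f_\chi\in L_0(C)$ is an eigenfunction with character $\chi$, and $f_1=1$.

Let $\xi$ be the generic point of the special fibre of $\CC_R$, and let $\Theta_y$ be the closure of $\tau_y^*\Theta_L$ in $\CC_R$. The $R$-module
$$H^0(\CC_R,\CO(\Theta_y))=\CO_\xi\cap\bigoplus_\chi L\,\tau_y^*f_\chi$$
is stable under $H$. Since $|H|$ is invertible in $R$, it is the sum of its eigenspaces. So it has a basis $g_\chi=a_\chi\tau_y^*f_\chi$ with $a_\chi\in L^\times$ and $g_1=1$. As $\CO(\Theta_y)$ is very ample and $\xi\notin\Theta_y$, the $dg_\chi$ generate $\Omega_{\CC_R/R}$ at $\xi$.

\emph{Differentiation.} Extend $D$ to the derivation $1\otimes D$ of $\CO_{\CC_R}=\CO_\CC\otimes_{R_0}R$. Let $X$ be the invariant vector field on $C_L$ with value $\partial y$ at the origin. For $f\in L_0(C)$, applying $e$ to coefficients turns $\tau_y^*f$ into $\tau_{e(y)}^*f$. Since $e(y)=y+\partial y$, this says that $D(\tau_y^*f)=X(\tau_y^*f)$. By \eqref{dlog},
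$$
X(g_\chi)=Dg_\chi-\frac{Da_\chi}{a_\chi}\,g_\chi\in\CO_\xi .
$$
Hence $X$ maps the stalk of $\Omega_{\CC_R/R}$ at $\xi$ into $\CO_\xi$. In particular $\langle w,\partial y\rangle=\langle w,X\rangle\in L\cap\CO_\xi=R$ for every $w\in\omega_\CC$. \qed

\begin{thebibliography}{99}

\bibitem{AM} M. Artin and J. S. Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. 35 (1976), 111--129.

\bibitem{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991), 653--698.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem{BV} A. Buium and J. F. Voloch, \emph{Reduction of the Manin map modulo $p$}, J. reine angew. Math. 460 (1995), 117--126.

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{SGA7} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

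\bibitem{Kim} M. Kim, \emph{Purely inseparable points on curves of higher genus}, Math. Res. Lett. 4 (1997), 663--666.

\bibitem{Mum} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Ray} M. Raynaud, \emph{Vari\'et\'es ab\'eliennes et g\'eom\'etrie rigide}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), tome 1, 473--477.

\bibitem{R} D. R\"ossler, \emph{Le groupe de Selmer des isog\'enies de hauteur un}, arXiv:1904.03687.

\bibitem{R1} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic}, arXiv:1211.6943.

\bibitem{R2} D. R\"ossler, \emph{On the group of purely inseparable points of an abelian variety defined over a function field of positive characteristic II}, arXiv:1702.07142.

\bibitem{Ulmer} D. Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. 62 (1991), 237--265.

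\bibitem{Voloch} J. F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. 74 (1990), 247--258.

\bibitem{Wu} Z. Wu, \emph{Embedding of Selmer group associated to relative Frobenius morphism of an abelian variety into the group of homomorphism of vector bundles}, DPhil thesis, University of Oxford, 2021.

\bibitem{Yuan} X. Yuan, \emph{Positivity of Hodge bundles of abelian varieties over some function fields}, arXiv:1808.03960.

\bibitem{Zhao} H. Zhao, \emph{Extending finite subgroup schemes of semi-stable abelian varieties via log abelian varieties}, arXiv:1909.01038.

\end{thebibliography}

\end{document}
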